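# Sharp error terms for additive realizations of set maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briceño and Iommi, extending a theorem of Cuneo, proved that an asymptotically additive set map on a countable amenable group is an ergodic sum up to an error $o(|F|)$. We replace their hypothesis by intrinsic ones and quantify the error. Almost additivity suffices on every amenable group, which was known for residually finite groups. For maps into $C(X)$, we bound the error by the intrinsic failure of additivity times a logarithm, with a constant independent of the group. The logarithm is necessary on $\mathbb Z^2$. For almost additive sequences, the error can be made to grow arbitrarily slowly. It cannot always be made bounded, even on the full shift and with a Borel potential. This answers Cuneo's two questions on almost additive sequences negatively for the full shift.

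## 1. Introduction

Let $G$ be a countable amenable group, and let $\pi$ be a uniformly bounded representation of $G$ on a complete semi-normed space $V$. A *set map* is a function $\varphi$ from the non-empty finite subsets of $G$ to $V$ such that $\varphi(Fg)=\pi(g^{-1})\varphi(F)$ and $\sup_F\|\varphi(F)\|/|F|<\infty$. Put $S_Fv=\sum_{g\in F}\pi(g^{-1})v$. We write $F\to G$ when $F$ becomes more and more left invariant.

The map $\varphi$ is *asymptotically additive* if
$$\inf_{v\in V}\ \limsup_{F\to G}\frac{\|\varphi(F)-S_Fv\|}{|F|}=0.$$
A vector $v$ for which the limit superior vanishes is an *additive realization* of $\varphi$.

For a partition $\mathcal P$ of a finite set $F$, let
$$\operatorname{def}(\mathcal P)=\Big\|\varphi(F)-\sum_{E\in\mathcal P}\varphi(E)\Big\|.$$
Call a set function $b\ge0$ *negligible* if $b(Fg)=b(F)$ and if $b(F)/|F|$ is bounded and tends to $0$ as $F\to G$. Following [BI2], $\mathcal P$ is *monotone invariant* if
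$$\frac{|KF\triangle F|}{|F|}\le\frac{|KE\triangle E|}{|E|}\quad\text{for every non-empty finite }K\subseteq G\tag{1.1}$$
and every $E\in\mathcal P$. The map $\varphi$ is *almost additive* if there is a negligible $b$ with $\operatorname{def}(\mathcal P)\le\sum_{E\in\mathcal P}b(E)$ for all monotone invariant $\mathcal P$.

### Previous results

- Cuneo [C] proved that asymptotically additive sequences have additive realizations, for any contraction of a Banach space.
- The main theorem of Briceño and Iommi [BI1] is that every asymptotically additive set map has an additive realization. Neither theorem gives a rate.
- In [BI2], the same authors proved that asymptotically additive set maps are almost additive, and proved the converse for residually finite $G$.
- Cuneo asked two questions about an almost additive sequence $(f_n)$ of continuous functions with bounded variation. Does it have a realization with the Bowen property? Does it have one with bounded error? Holanda and Santana [HS] showed that these questions are equivalent on full shifts, and recorded them as open there. Using an example from [BKM], they showed that Hölder realizations need not exist. Measurable potentials with bounded error *almost everywhere* do exist [CR, CCCR].

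### New results

Fix a probability measure $w$ on $G$ whose support generates $G$. Define
$$\partial F=\sum_{g\in F}\sum_s w(s)\mathbf 1[sg\notin F]=\frac12\sum_{g,s}w(s)|\mathbf 1_F(sg)-\mathbf 1_F(g)|,\qquad t(F)=\frac{\partial F}{|F|}\in[0,1].$$
Writing $g$ as a word in the generators gives $|gF\triangle F|\le C_g\,\partial F$. Hence $F\to G$ if and only if $t(F)\to0$. For a partition $\mathcal P$ of $F$, put $\partial\mathcal P=\sum_{E\in\mathcal P}\partial E$, so that $\partial F\le\partial\mathcal P\le|F|$.

A *modulus* is a continuous, concave, non-decreasing function $\theta$ on $[0,1]$ with $\theta(0)=0$. We put $\theta(t)=\theta(1)$ for $t>1$. We say that $\varphi$ *has modulus* $\theta$ if
$$\operatorname{def}(\mathcal P)\le|F|\,\theta(\partial\mathcal P/|F|)\quad\text{for every finite }F\text{ and every partition }\mathcal P\text{ of }F.$$

**Theorem 1.** For every countable amenable group and every set map $\varphi$, the following are equivalent:

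(i) $\varphi$ has an additive realization;

(ii) $\varphi$ is asymptotically additive;

(iii) $\varphi$ is almost additive;

(iv) $\varphi$ has a modulus.

If $\varphi$ has modulus $\theta$, then the series (2.3), which is linear in $\varphi$, defines a vector $v$ with
$$\|\varphi(F)-S_Fv\|\le|F|\,\rho(t(F))\quad\text{for all }F.\tag{1.2}$$
Here $\rho$ is bounded and non-decreasing, tends to $0$ at $0$, and depends only on $G$, $w$ and $\theta$.

This contains the main theorem of [BI1], which we do not use, and removes residual finiteness from [BI2].

If (1.2) holds with a modulus $\rho$, then $\varphi$ has modulus $2\rho$ by Jensen's inequality. In the setting of thermodynamic formalism, the converse holds up to one logarithm.

**Theorem 2.** (a) There is an absolute constant $C$ with the following property. Let $G$ act continuously on a compact Hausdorff space $X$, and let $V=C(X,\mathbb R)$ carry the Koopman representation. If $\varphi$ has modulus $\theta$, then some $f\in V$ satisfies
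$$\|\varphi(F)-S_Ff\|_\infty\le C\,|F|\,\theta(t(F))\log\frac{e\,\theta(1)}{\theta(t(F))}\quad\text{for all }F,$$
where the right side is $0$ if $\theta(t(F))=0$. In particular, if $\operatorname{def}(\mathcal P)\le D\,\partial\mathcal P$ for all $\mathcal P$, the error is at most $CD\,\partial F\log(e|F|/\partial F)$.

(b) The logarithm is necessary. Let $G=\mathbb Z^2$, let $w$ be uniform on $\{\pm e_1,\pm e_2\}$, and let $X$ be a point. There are a set map with $\operatorname{def}(\mathcal P)\le144\,\partial\mathcal P$ and a Følner sequence $(F_n)$ such that, for every $v\in\mathbb R$,
$$\liminf_{n\to\infty}\frac{\big|\varphi(F_n)-|F_n|v\big|}{\partial F_n\log(e|F_n|/\partial F_n)}>0.$$

For sequences there is no logarithmic loss, in any Banach space.

**Theorem 3.** Let $K$ be a linear contraction of a Banach space $V$, and put $S_n=\sum_{j=0}^{n-1}K^j$. Let $\theta$ be a modulus with $\theta(t)/t\to\infty$ as $t\to0$. Suppose that $(v_n)_{n\ge1}$ satisfies
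$$\Big\|v_n-\sum_{i=1}^kK^{n_1+\dots+n_{i-1}}v_{n_i}\Big\|\le n\,\theta(k/n)\quad\text{whenever }n=n_1+\dots+n_k,\ n_i\ge1.\tag{1.3}$$
Then some $v\in V$ satisfies $\|v_n-S_nv\|\le408\,n\,\theta(1/n)$ for all $n$.

In particular, if $\sup_{n,m}\|v_{n+m}-v_n-K^nv_m\|<\infty$, then for every positive sequence $\omega_n\to\infty$ there is $v$ with $\|v_n-S_nv\|=O(\omega_n)$.

By Jensen's inequality, (1.3) is also necessary, up to a constant factor. The last theorem shows that $O(\omega_n)$ cannot be replaced by $O(1)$.

On a full shift, $f$ has the *Bowen property* if $|S_nf(x)-S_nf(y)|$ is uniformly bounded whenever $x_0\dots x_{n-1}=y_0\dots y_{n-1}$. A measure $\mu$ is *quasi-Bernoulli* if $\mu[uv]\asymp\mu[u]\mu[v]$ uniformly over words $u,v$. It is *Gibbs for $f$* if, for some $P$, we have $\mu[x_0\dots x_{n-1}]\asymp e^{S_nf(x)-nP}$ uniformly over all $n$ and all $x$.

**Theorem 4.** There is an integer-valued function $\psi$ on binary words with $|\psi(uv)-\psi(u)-\psi(v)|\le3$ for which the following holds. Put $f_n(x)=\psi(x_0\dots x_{n-1})$ on the one-sided or two-sided full $2$-shift.

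(a) Every real Borel function $f$ satisfies $\sup_{n,x}|f_n(x)-S_nf(x)|=\infty$.

(b) No continuous $f$ with the Bowen property satisfies $\|f_n-S_nf\|_\infty=o(n)$.

(c) There is an invariant quasi-Bernoulli measure of full support that is not Gibbs for any Borel potential.

For general groups, we prove the sharp rate only for $V=C(X)$. For other representations we obtain the uniform rate (1.2), which we do not claim is optimal.

## 2. Proof of Theorem 1

The implication (i)⇒(ii) is trivial. We use the following observation. If $b(E)/|E|$ is bounded and has limit superior less than $\varepsilon$ as $E\to G$, then for some $L_\varepsilon\ge0$,
$$b(E)\le\varepsilon|E|+L_\varepsilon\,\partial E\quad\text{for all }E.\tag{2.1}$$

Assume (ii). Applying (2.1) to $b(E)=\|\varphi(E)-S_Ev\|$, for a suitable $v$ depending on $\varepsilon$, gives $\operatorname{def}(\mathcal P)\le2\varepsilon|F|+2L_\varepsilon\partial\mathcal P$. Thus (iv) holds with $\theta(t)=\inf_{\varepsilon>0}2(\varepsilon+L_\varepsilon t)$.

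The estimate (1.2) implies (i). It also implies (iii). Indeed, (1.1) for singletons $K$ gives $t(F)\le t(E)$, so we can take $b(E)=2|E|\rho(t(E))$.

It remains to prove (iv)⇒(1.2) and (iii)⇒(ii).

### 2.1. Random tilings

A *random tiling* is a random partition $\mathcal Q$ of $G$, with right-invariant law, such that the tile $Q(g)$ containing $g$ lies in $Dg$ for a fixed finite set $D$. Put
$$\tau(\mathcal Q)=\sum_sw(s)\,\mathbb P\big(s\notin Q(1_G)\big).$$
For finite $F$, let $\mathcal Q|F$ be the partition of $F$ into the tiles contained in $F$ and the *leftover* points, taken as singletons. A leftover point $g$ satisfies $Dg\not\subseteq F$. Hence there are at most $C_{\mathcal Q}\,\partial F$ leftover points, for a deterministic constant $C_{\mathcal Q}$.

Suppose that $\mathcal Q'$ refines $\mathcal Q$ and that their joint law is invariant. Then we have the mass transport identity
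$$\mathbb E\Big[\frac1{|Q(1_G)|}\sum_{Q'\in\mathcal Q',\ Q'\subseteq Q(1_G)}\partial Q'\Big]=\tau(\mathcal Q').\tag{2.2}$$
To see this, put $Z(h)=\sum_sw(s)\mathbf 1[sh\notin Q'(h)]$. Translating the $h$-th term by $h^{-1}$, the left side equals
$$\sum_h\mathbb E\frac{\mathbf 1[h\in Q(1_G)]\,Z(h)}{|Q(1_G)|}=\sum_h\mathbb E\frac{\mathbf 1[h^{-1}\in Q(1_G)]\,Z(1_G)}{|Q(1_G)|}=\mathbb EZ(1_G).$$

We construct tilings by min-hashing [Br]. Let $\delta_j>0$ satisfy $\delta_{j+1}\le\delta_j/2$ for $j\ge1$, and choose $B_j$ with $t(B_j)\le\delta_j$. For each $j$, give the elements of $G$ independent uniform labels in $[0,1]$. Let $c_j(g)$ be the element of $B_j^{-1}g$ with the least label. Then
$$\mathbb P\big(c_j(g)\ne c_j(sg)\big)=\frac{|B_j^{-1}g\triangle B_j^{-1}sg|}{|B_j^{-1}g\cup B_j^{-1}sg|}\le\frac{|sB_j\triangle B_j|}{|B_j|}.$$
For $k\ge1$, put $g$ and $h$ in the same tile of $\mathcal Q_k$ if $c_j(g)=c_j(h)$ for all $j\ge k$. Let $\mathcal Q_0$ consist of singletons. Then $\mathcal Q_{k-1}$ refines $\mathcal Q_k$, and for $k\ge1$,
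$$Q_k(g)\subseteq B_kB_k^{-1}g,\qquad \tau_k:=\tau(\mathcal Q_k)\le4\delta_k.$$
We also write $\tau_0=\tau(\mathcal Q_0)$.

### 2.2. Proof that (iv) implies (1.2)

Choose the $\delta_j$ so that $\sum_k\theta(\tau_k)<\infty$. Put $Y_0(g)=\varphi(\{g\})$ and, for $k\ge1$,
$$Y_k(g)=\frac1{|Q_k(g)|}\Big(\varphi(Q_k(g))-\sum_{Q'\in\mathcal Q_{k-1},\ Q'\subseteq Q_k(g)}\varphi(Q')\Big).$$
Each $Y_k(g)$ takes finitely many values, and $\mathbb EY_k(g)=\pi(g^{-1})\mathbb EY_k(1_G)$. For $k\ge1$ we have $\|Y_k(g)\|\le\theta(1)$. Jensen's inequality and (2.2) give $\mathbb E\|Y_k(g)\|\le\theta(\tau_{k-1})$. So the series
$$v=\sum_{k\ge0}\mathbb EY_k(1_G)\tag{2.3}$$
converges.

Fix $m$ and $F$. Put $t=t(F)$, $C_m=C_{\mathcal Q_m}$ and $\mathcal P=\mathcal Q_m|F$. For each tile $Q\in\mathcal Q_m$, telescoping gives $\sum_{g\in Q}\sum_{k\le m}Y_k(g)=\varphi(Q)$. Only leftover points therefore contribute to the following difference:
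$$\Big\|\sum_{g\in F}\sum_{k\le m}Y_k(g)-\sum_{E\in\mathcal P}\varphi(E)\Big\|\le m\theta(1)C_mt\,|F|.$$
Also $\mathbb E\,\partial\mathcal P\le(\tau_m+C_mt)|F|$, so $\mathbb E\operatorname{def}(\mathcal P)\le|F|\,\theta(\tau_m+C_mt)$. Taking expectations and adding the tail of the series, we obtain (1.2) with
$$\rho(t)=\inf_m\Big\{\theta(\tau_m+C_mt)+m\theta(1)C_mt+\sum_{k\ge m}\theta(\tau_k)\Big\}.$$
This function has the stated properties.

### 2.3. Proof that (iii) implies (ii)

The difficulty is that (1.1) must hold for all $K$ simultaneously. Call a non-empty finite set $E$ *aperiodic* if $hE=E$ implies $h=1_G$. Singletons are aperiodic.

**Lemma 2.1.** If $E$ is not aperiodic and $g\in E$, then $E'=E\setminus\{g\}$ is aperiodic.

*Proof.* Suppose that $hE=E$ and $h'E'=E'$ with $h,h'\ne1_G$. Consider the graph on $\langle h,h'\rangle g$ with edges $\{x,hx\}$ and $\{x,h'x\}$. It is connected and vertex-transitive.

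Every neighbour of a point of $E'$ lies in $E$. Moreover, $hg\in E'$ and $h'g\notin E$. So deleting $g$ disconnects the graph and leaves a finite component. A vertex of that component at maximal distance from $g$ is not a cut vertex, since every other vertex has a geodesic to $g$ avoiding it. This contradicts vertex-transitivity. ∎

**Lemma 2.2.** If $E$ is aperiodic, then (1.1) holds for all sufficiently invariant $F$.

*Proof.* For finite $A\ni1_G$, put
$$\chi_F(A)=\frac1{|F|}\sum_{f\in F}\frac1{|Af\cap F|}.$$
Counting the representations of each element of $KF$ gives $|KF|/|F|=\sum_{k\in K}\chi_F(K^{-1}k)$. Hence
$$\frac{|KF\triangle F|}{|F|}=\sum_{k\in K}\chi_F(K^{-1}k)-1+2m_F,\qquad m_F=\frac{|F\setminus KF|}{|F|},\tag{2.4}$$
and likewise for $E$.

Let $D=(EE^{-1})^2$ and $A'=A\cap D$. Then $\chi_E(A)=\chi_E(A')$ and $\chi_F(A)\le\chi_F(A')$. If $A'=\{1_G\}$, this gives $\chi_F(A)\le1=\chi_E(A)$. Otherwise aperiodicity gives
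$$\chi_E(A')>1/|A'|=\lim_{F\to G}\chi_F(A').$$
There are finitely many possible sets $A'$. So there is $c\in(0,1/|E|)$ such that, for all sufficiently invariant $F$,
$$\chi_F(A)\le\chi_E(A)-2c\quad\text{whenever }A\cap D\ne\{1_G\}.\tag{2.5}$$
We may also assume that $|F\setminus kF|\le c|F|$ for all $k\in D$.

Now fix $K$. If $m_F\le m_E$, then (2.4) gives the required inequality. Suppose that $m_F>m_E$. Then $1_G\notin K$ because $m_F>0$, and $K'=K\cap EE^{-1}$ is non-empty because $m_E<1$. It follows that $m_F\le c$, and therefore $m_E=0$. This means $E\subseteq K'E$.

Since $E$ is aperiodic and $1_G\notin K'$, the set $K'$ contains two distinct elements $k,k'$. Then $1_G\ne k'^{-1}k\in K^{-1}k\cap D$. By (2.5), the term indexed by $k$ in (2.4) is smaller for $F$ than for $E$ by at least $2c\ge2m_F$. ∎

Assume (iii), with negligible function $b$. If $G$ is finite, then $\varphi(G)/|G|$ is a realization, so let $G$ be infinite. By (2.1) and (2.2), every negligible function $b'$ satisfies
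$$\mathbb E\frac{b'(Q(1_G))}{|Q(1_G)|}\to0\quad\text{as }\tau(\mathcal Q)\to0.\tag{2.6}$$

From each tile of $\mathcal Q_k$ that is not aperiodic, split off a uniformly random point as a singleton. By Lemma 2.1, all tiles of the resulting random tiling $\mathcal R_k$ are aperiodic. The constant function $1$ is negligible because $G$ is infinite, so (2.6) gives
$$\tau(\mathcal R_k)\le\tau_k+2\,\mathbb E|Q_k(1_G)|^{-1}\to0.$$

Fix $k$, and put $v_k=\mathbb E\big[\varphi(R_k(1_G))/|R_k(1_G)|\big]$. Then
$$S_Fv_k=\mathbb E\sum_{g\in F}\frac{\varphi(R_k(g))}{|R_k(g)|}.$$
Only finitely many tiles occur, up to right translation. By Lemma 2.2, every outcome of $\mathcal R_k|F$ is monotone invariant once $F$ is sufficiently invariant. Apply almost additivity to this partition and take expectations. The leftover points contribute $O(\partial F)$, so
$$\limsup_{F\to G}\frac{\|\varphi(F)-S_Fv_k\|}{|F|}\le\mathbb E\frac{b(R_k(1_G))}{|R_k(1_G)|}.$$
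By (2.6), the right side tends to $0$ as $k\to\infty$. This proves (ii) and completes the proof of Theorem 1. ∎

## 3. A stability theorem for real set functions

The next proposition is in the spirit of the Kalton–Roberts theorem [KR], with a boundary term in place of a constant error. The proof uses Arıkan's polarization process for the erasure channel [A].

Put $\Lambda(\eta)=\eta\log(e/\eta)$, with $\Lambda(0)=0$. Fix $\tau>0$, and write $N(E)=|E|+\partial E/\tau$.

**Proposition 3.1.** Let $0<\eta\le1$ and $\kappa=261\,\Lambda(\eta)$. Let $\phi$ be a real function on the finite subsets of $G$ such that $|\phi(E)|\le|E|$ and
$$\Big|\phi\Big(\bigsqcup_iE_i\Big)-\sum_i\phi(E_i)\Big|\le\eta\sum_iN(E_i)\tag{3.1}$$
for all finite disjoint families. Then every finite linear relation $\sum_Ec_E\mathbf 1_E=0$ satisfies
$$\Big|\sum_Ec_E\phi(E)\Big|\le\kappa\sum_E|c_E|N(E).\tag{3.2}$$
Consequently, on every finite set $B$ there is a signed measure $\mu$ with $|\phi(E)-\mu(E)|\le\kappa N(E)$ for all $E\subseteq B$.

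*Proof.* The last statement follows from (3.2) by the Hahn–Banach theorem. Indeed, norm the functions $\xi$ on non-empty subsets of $B$ by $\max_E|\xi(E)|/N(E)$. The annihilator of the signed measures consists of the linear relations, and the dual norm is $\sum_E|c_E|N(E)$.

**Step 1: three deterministic estimates.** Checking one pair $(g,sg)$ at a time gives
$$N(A\cap B)+N(A\cup B)\le N(A)+N(B).\tag{3.3}$$
If disjoint sets $E_j$ are obtained from sets $A_i$ by unions, intersections and differences, then
$$\sum_jN(E_j)\le2\sum_iN(A_i).\tag{3.4}$$
This is because a pair $(g,sg)$ is separated by at most two of the $E_j$, and by none unless some $A_i$ separates it.

Split $A$, $B$ and $A\cup B$ into the pieces $A\setminus B$, $B\setminus A$ and $A\cap B$. By (3.1) and (3.4),
$$|\phi(A)+\phi(B)-\phi(A\cap B)-\phi(A\cup B)|\le6\eta\,(N(A)+N(B)),\tag{3.5}$$
$$|\phi(A)-\phi(B)|\le|A\triangle B|+4\eta\,(N(A)+N(B)).\tag{3.6}$$

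Next, let $(A_i)$ be a finite family, repetitions allowed, and let $m=\sum_i\mathbf 1_{A_i}$. We claim that
$$\Big|\phi\Big(\bigcup_iA_i\Big)-\sum_i\phi(A_i)\Big|\le7\eta\sum_iN(A_i)+2\sum_gm(g)(m(g)-1).\tag{3.7}$$
Let $D=\{m\ge2\}$. Splitting the union into $D$ and the sets $A_i\setminus D$ costs at most $2\eta\sum_iN(A_i)$. Splitting every $A_i$ into $A_i\setminus D$ and $A_i\cap D$ costs at most $5\eta\sum_iN(A_i)$ in total, since $N(A_i\cap D)\le N(A_i)+N(A_i\setminus D)$. The terms that do not cancel are bounded by
$$|D|+\sum_i|A_i\cap D|\le2\sum_gm(g)(m(g)-1).$$
This proves (3.7).

Now write $c=\alpha-\beta$, with $\alpha,\beta$ the positive and negative parts of $c$. Put
$$u=\sum_E\alpha_E\mathbf 1_E=\sum_E\beta_E\mathbf 1_E,\qquad \Sigma_\alpha=\sum_E\alpha_EN(E),\qquad \Sigma=\Sigma_\alpha+\Sigma_\beta.$$
Note that $\|u\|_1\le\min(\Sigma_\alpha,\Sigma_\beta)$. Step 2 applies to any two non-negative families $\alpha,\beta$ representing the same function $u$.

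**Step 2: the non-zero values of $u$ are within a factor $e$ of each other.** We show that in this case
$$\Big|\sum_E(\alpha_E-\beta_E)\phi(E)\Big|\le86\,\Lambda(\eta)\,\Sigma.\tag{3.8}$$
By homogeneity, assume that $\eta/e\le u\le\eta$ on the support of $u$.

Take each set $E$ an independent Poisson number of times, with mean $\alpha_E$. Let $A$ be the union of the sets taken. The multiplicity $m(g)$ is Poisson with mean $u(g)$, so $\mathbb E\,m(g)(m(g)-1)=u(g)^2\le\eta u(g)$. By (3.3) and (3.7),
$$\mathbb EN(A)\le\Sigma_\alpha,\qquad\Big|\mathbb E\phi(A)-\sum_E\alpha_E\phi(E)\Big|\le9\eta\Sigma_\alpha.\tag{3.9}$$
Construct $B$ from $\beta$ in the same way. Both random sets contain $g$ with probability $p(g)=1-e^{-u(g)}$.

For a random set $R$ and an independent copy $R'$, put $R^-=R\cap R'$ and $R^+=R\cup R'$. Iterating defines $A^\sigma$ for $\sigma\in\{-,+\}^k$. Let $\sigma$ be uniformly random, and include it in all expectations. By (3.3), one step does not increase the expectation of $N$. By (3.5), one step changes the expectation of $\phi$ by at most $6\eta\Sigma_\alpha$. Hence
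$$\mathbb EN(A^\sigma)\le\Sigma_\alpha,\qquad|\mathbb E\phi(A^\sigma)-\mathbb E\phi(A)|\le6k\eta\Sigma_\alpha.\tag{3.10}$$
The analogous estimates hold for $B^\sigma$. We use the same $\sigma$ for both sets, and take them conditionally independent given $\sigma$.

Given $\sigma$, the two sets contain $g$ with the same probability $p^\sigma(g)$. It is obtained from $p(g)$ by iterating the maps $p\mapsto p^2$ and $p\mapsto2p-p^2$. For $h(p)=\sqrt{p(1-p)}$, the Cauchy–Schwarz inequality gives
$$h(p^2)+h(2p-p^2)=h(p)\Big(\sqrt{p(1+p)}+\sqrt{(1-p)(2-p)}\Big)\le\sqrt3\,h(p).$$
Also $2p(1-p)\le h(p)$, and $h(p(g))\le\sqrt{u(g)}\le\sqrt{e/\eta}\,u(g)$. Therefore
$$\mathbb E|A^\sigma\triangle B^\sigma|\le\sum_g\mathbb Eh(p^\sigma(g))\le(3/4)^{k/2}\sqrt{e/\eta}\,\|u\|_1.$$

Take $k=\lceil11\log(e/\eta)\rceil\le12\log(e/\eta)$. Since $11\log(4/3)>3$, the last bound is at most $\eta\|u\|_1$. Combining (3.6), (3.9) and (3.10) bounds the left side of (3.8) by $(14+6k)\eta\Sigma$. This proves (3.8).

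**Step 3: the general case.** Let $\zeta$ be uniform in $[0,1)$. Partition the support of $u$ into the sets
$$\Omega_j=\{g:\ j\le\zeta+\log u(g)<j+1\},\qquad j\in\mathbb Z.$$
Two points $g,g'$ of the support lie in different sets with probability at most
$$|\log u(g)-\log u(g')|\le\frac{|u(g)-u(g')|}{\min(u(g),u(g'))}.$$
The sets $E$ containing both points have total $\alpha$-weight at most $\min(u(g),u(g'))$. Hence
$$\mathbb E\sum_{E,j}\alpha_E\,\partial(E\cap\Omega_j)\le\sum_E\alpha_E\,\partial E+\sum_{g,s}w(s)|u(sg)-u(g)|\le3\sum_E\alpha_E\,\partial E.$$
The same holds for $\beta$. So for some $\zeta$,
$$\Sigma':=\sum_{E,j}(\alpha_E+\beta_E)N(E\cap\Omega_j)\le3\Sigma.$$

Replacing each $\phi(E)$ by $\sum_j\phi(E\cap\Omega_j)$ costs at most $\eta\Sigma'$. For each $j$, both resulting families represent $u\mathbf 1_{\Omega_j}$, so Step 2 applies to them. The total is at most $87\Lambda(\eta)\Sigma'\le\kappa\Sigma$. ∎

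## 4. Proofs of Theorem 2(a) and Theorem 3

### 4.1. From one scale to all scales

The choice of scales in the next lemma is the standard discretization of a concave function from interpolation theory; see [BK].

**Lemma 4.1.** Let $(A_i)$ be a family of linear contractions of a Banach space $V$. Let $y_i\in V$ and $t_i\in[0,1]$, and let $\rho$ be a modulus with $\rho(t)/t\to\infty$ as $t\to0$. Assume the following.

(A) For each $\tau\in(0,1]$ there is $u\in V$ with $\|y_i-A_iu\|\le\rho(\tau)(1+t_i/\tau)$ for all $i$.

(B) If $a,L>0$ and $\|A_iu\|\le a+Lt_i$ for all $i$, then $u=r+d$ with $\|r\|\le2a$ and $\|A_id\|\le4Lt_i$ for all $i$.

Then some $v\in V$ satisfies $\|y_i-A_iv\|\le68\rho(t_i)$ for all $i$.

*Proof.* Put $\tau_0=1$. Given $\tau_k$, write $a_k=\rho(\tau_k)$ and $L_k=a_k/\tau_k$. Let $\tau_{k+1}$ be the largest $t>0$ with $\rho(t)\le a_k/2$ and $\rho(t)/t\ge2L_k$. At this point one of the two inequalities is an equality. Also $\tau_{k+1}\le\tau_k/4$.

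Let $u_k$ be given by (A) at $\tau_k$. Then $\|A_i(u_{k+1}-u_k)\|\le2a_k+2L_{k+1}t_i$. By (B),
$$u_{k+1}-u_k=r_k+d_k,\qquad\|r_k\|\le4a_k,\qquad\|A_id_k\|\le8L_{k+1}t_i.$$
Put $v=u_0+\sum_kr_k$. For every $k$ we have $v=u_k-\sum_{j<k}d_j+\sum_{j\ge k}r_j$. Summing the two geometric series gives
$$\|y_i-A_iv\|\le17(a_k+L_kt_i)\quad\text{for all }i,k.$$

If $t_i=0$, let $k\to\infty$. Otherwise choose $k$ with $\tau_{k+1}\le t_i\le\tau_k$. If $a_{k+1}=a_k/2$, then $a_k+L_kt_i\le4a_{k+1}\le4\rho(t_i)$. If $L_{k+1}=2L_k$, then $a_{k+1}+L_{k+1}t_i\le3\rho(t_i)$ by concavity. ∎

### 4.2. Proof of Theorem 2(a)

Here $S_Ff(x)=\sum_{g\in F}f(gx)$ and $\varphi(Fg)(x)=\varphi(F)(gx)$. We put $\varphi(\emptyset)=0$.

If $\theta(1)=0$, then $\varphi$ is additive. Otherwise, rescale so that $\theta(1)=1$, and subtract $S_F\varphi(\{1_G\})$ from $\varphi(F)$. The partition into singletons then gives $\|\varphi(F)\|_\infty\le|F|$.

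We apply Lemma 4.1 with $A_F=S_F/|F|$, $y_F=\varphi(F)/|F|$, $t_F=t(F)$ and $\rho=1827\,\Lambda\circ\theta$. This $\rho$ is a modulus. Since $\theta(t)\ge t$, we have $\rho(t)/t\to\infty$.

**Verification of (A).** Fix $\tau$, put $\eta=\theta(\tau)$, and let $N,\kappa$ be as in Section 3. Concavity gives $\theta(t)\le\eta(1+t/\tau)$. So Proposition 3.1 applies to $E\mapsto\varphi(E)(x)$ for each $x\in X$.

Choose $B$ with $t(B)\le\tau$. The signed measure on $B$ given by the proposition at a point $x$ also works in a neighbourhood of $x$, with $2\kappa$ in place of $\kappa$. A partition of unity gives a continuous map $x\mapsto\mu_x\in\mathbb R^B$ such that
$$|\varphi(E)(x)-\mu_x(E)|\le2\kappa N(E)\qquad(E\subseteq B,\ x\in X).$$
Define $f(x)=|B|^{-1}\sum_{h\in B}\mu_{h^{-1}x}(\{h\})$. Substituting $g=hc$ gives
$$S_Ff(x)=\frac1{|B|}\sum_{c\in G}\mu_{cx}(B\cap Fc^{-1}).$$
Moreover, $\varphi(B\cap Fc^{-1})(cx)=\varphi(Bc\cap F)(x)$, and $N$ is right invariant. Direct counting gives
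$$\sum_c\mathbf 1_{Bc\cap F}=|B|\,\mathbf 1_F,\qquad\sum_c\partial(Bc\cap F)\le|B|\,\partial F+|F|\,\partial B.$$
Hence $|B|^{-1}\sum_cN(Bc\cap F)\le2N(F)$.

It follows that $|B|^{-1}\sum_c\varphi(Bc\cap F)(x)$ is within $4\kappa N(F)$ of $S_Ff(x)$. By (3.2), it is also within $3\kappa N(F)$ of $\varphi(F)(x)$. Thus $\|\varphi(F)-S_Ff\|_\infty\le7\kappa N(F)$, which is (A).

**Verification of (B).** Suppose that $\|S_Ff\|_\infty\le a|F|+L\,\partial F$ for all $F$. Decompose a finitely supported function $u:G\to\mathbb R$ into the level sets of its positive and negative parts. This gives, for every $x$,
$$\sum_gu(g)f(gx)\le a\|u\|_1+\frac L2\sum_{g,s}w(s)|u(sg)-u(g)|.\tag{4.1}$$

Consider the convex set
$$\mathcal D=\Big\{\frac L2\sum_sw(s)(h_s\circ s-h_s):\ h_s\in C(X),\ \|h_s\|_\infty\le1\Big\}.$$
Every $d\in\mathcal D$ satisfies $\|S_Fd\|_\infty\le L\,\partial F$. It therefore suffices to show that $\operatorname{dist}(f,\mathcal D)\le a$. By Hahn–Banach, this follows if every signed Radon measure $\nu$ of norm $1$ satisfies
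$$\nu(f)\le a+\frac L2\sum_sw(s)\|s_*\nu-\nu\|.\tag{4.2}$$

Put $\nu_g=(g^{-1})_*\nu$. Then $\int f(gx)\,d\nu_g(x)=\nu(f)$ and $\|\nu_{sg}-\nu_g\|=\|s_*\nu-\nu\|$. For finite $B$, let $\lambda=\sum_{g\in B}|\nu_g|$. Define $u_x(g)=(d\nu_g/d\lambda)(x)$ for $g\in B$, and $u_x(g)=0$ otherwise. Apply (4.1) to $u_x$ and integrate with respect to $\lambda$:
$$|B|\,\nu(f)\le a|B|+\frac L2|B|\sum_sw(s)\|s_*\nu-\nu\|+L\,\partial B.$$
Dividing by $|B|$ and letting $B\to G$ proves (4.2).

Lemma 4.1 now gives the theorem with $C=68\cdot1827$. ∎

### 4.3. Proof of Theorem 3

We apply Lemma 4.1 with $A_n=S_n/n$, $y_n=v_n/n$, $t_n=1/n$ and $\rho=6\theta$.

**Verification of (A).** Put $\eta=\theta(\tau)$ and $M=\lceil1/\tau\rceil\le2/\tau$. The right side of (1.3) is at most $\eta(n+k/\tau)$. Set $v_0=0$ and $v[a,b]=K^av_{b-a}$. As in Kingman's decomposition [Ki], let
$$u=\frac1M\sum_{j=0}^{M-1}(v_{j+1}-Kv_j).$$
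With $\alpha_b=\max(0,b-M)$ and $\beta_b=\min(n,b)$, telescoping gives
$$S_nu=\frac1M\sum_{b=1}^{n+M-1}\big(v[\alpha_b,b]-v[\beta_b,b]\big).$$

For $b\le n$, the summand equals $v[\alpha_b,\beta_b]$. For each of the other $M-1$ values of $b$, it differs from $v[\alpha_b,\beta_b]$ by at most $\eta(M+2/\tau)\le4\eta/\tau$.

As $b$ runs through one residue class modulo $M$, the intervals $[\alpha_b,\beta_b)$ partition $[0,n)$ into at most $n\tau+2$ pieces. The corresponding sum of the $v[\alpha_b,\beta_b]$ is therefore within $\eta(2n+2/\tau)$ of $v_n$. Averaging over the residue classes gives $\|v_n-S_nu\|\le6\eta(n+1/\tau)$.

**Verification of (B).** Suppose that $\|S_nu\|\le an+L$ for all $n$. Put
$$m=\lceil L/a\rceil,\qquad r=\frac{S_mu}{m},\qquad h=\frac1m\sum_{j=1}^{m-1}S_ju.$$
Then $\|r\|\le2a$, $\|h\|\le2L$ and $u-r=h-Kh$. Hence $\|S_n(u-r)\|\le4L$.

This proves the first assertion. For the second, let $D>0$ bound the supremum in the statement. Choose $M_0=1$ and integers $M_{j+1}\ge2M_j$ such that $\omega_n\ge j$ for $n\ge M_j$. Put
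$$\theta(t)=D\sum_{j\ge0}\min(t,1/M_j).$$
Then $\theta(t)\ge Dt$ on $[0,1]$, so (1.3) holds. Also $\theta(t)/t\to\infty$. For $M_j\le n<M_{j+1}$, we have $n\theta(1/n)\le D(j+3)\le D(\omega_n+3)$. ∎

## 5. Proof of Theorem 2(b)

For $x\in\mathbb Z^2$ and an integer $h\ge1$, let $T_{x,h}=\{x,\,x+he_1,\,x+he_2\}$.

**Lemma 5.1.** Let $c$ be a colouring of $\mathbb Z^2$ that is constant outside a finite set. Let $\beta$ be the number of nearest-neighbour edges whose ends have different colours. Let $R_k$ be the number of $x$ for which $T_{x,2^k}$ has three different colours. Then $\sum_{k\ge0}2^{-k}R_k\le12\beta$.

*Proof.* Call a progression $(x-u,x,x+u)$ *bad* if $c(x)\notin\{c(x-u),c(x+u)\}$. Let $M(u)$ be the number of bad progressions with step $u$, and let $D(u)=\#\{x:c(x)\ne c(x+u)\}$. Summing the inequality
$$\mathbf 1[\text{bad}]\le\mathbf 1[c(x-u)\ne c(x)]+\mathbf 1[c(x)\ne c(x+u)]-\mathbf 1[c(x-u)\ne c(x+u)]$$
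over $x$ gives $M(u)\le2D(u)-D(2u)$. By telescoping,
$$\sum_{k\ge0}2^{-k}M(2^ku)\le2D(u).\tag{5.1}$$

Suppose that $c(0)$, $c(e_1)$ and $c(e_2)$ are distinct. Consider the progressions
$$(0,\ e_2,\ 2e_2),\qquad(2e_2,\ 0,\ -2e_2),\qquad(-2e_2,\ e_1,\ 2e_1+2e_2).$$
If none is bad, we get successively $c(2e_2)=c(e_2)$, $c(-2e_2)=c(0)$ and $c(2e_1+2e_2)=c(e_1)$. If none of the three progressions obtained by exchanging $e_1$ and $e_2$ is bad, we get $c(2e_1+2e_2)=c(e_2)$. So at least one of the six is bad.

Translating and dilating this argument gives $R_k\le\sum_{u\in U}M(2^ku)$, where
$$U=\{e_1,\ e_2,\ 2e_1,\ 2e_2,\ e_1+2e_2,\ 2e_1+e_2\}.$$
Since $D$ is subadditive, $\sum_{u\in U}D(u)\le6(D(e_1)+D(e_2))=6\beta$. Now apply (5.1). ∎

Put $\Theta(0)=\Theta(3)=0$, $\Theta(1)=1$ and $\Theta(2)=-1$. Define
$$\varphi(F)=\sum_{k\ge0}2^{-k}\sum_{x\in\mathbb Z^2}\Theta\big(|F\cap T_{x,2^k}|\big).$$
This function is translation invariant, and $|\varphi(F)|\le6|F|$.

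Given a partition $\mathcal P$ of $F$, give each part its own colour, and use one more colour for the complement of $F$. Then $\beta\le4\,\partial\mathcal P$. For a triangle $T$, the number
$$\Theta(|F\cap T|)-\sum_{E\in\mathcal P}\Theta(|E\cap T|)$$
equals $0$ if $T$ has at most two colours, and $-3$ if it has three. Lemma 5.1 gives $\operatorname{def}(\mathcal P)\le144\,\partial\mathcal P$.

Let $F_n=\{x\in\mathbb Z_{\ge0}^2:x_1+x_2<n\}$, which is empty for $n\le0$. For $n\ge1$, we have $|F_n|=n(n+1)/2$ and $\partial F_n=n$. If two points of $T_{x,h}$ lie in $F_n$, then so does the third. This happens exactly when $x\in F_{n-h}$. Hence
$$\varphi(F_n)=3\sum_{k\ge0}2^{-k}\big(|F_n|-|F_{n-2^k}|\big).$$
For $h\le n$, we have $hn/2\le|F_n|-|F_{n-h}|\le hn$. It follows that $\varphi(F_n)\ge\frac32n\log_2n$ and $\varphi(F_n)=O(n\log n)$.

So $|\varphi(F_n)-|F_n|v|$ has order $n\log n$ when $v=0$, and order $n^2$ otherwise. This proves Theorem 2(b). ∎

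## 6. Proof of Theorem 4

We first build a function on words over the alphabet $\mathbb N=\{1,2,\dots\}$. Each letter will encode the values of this function on a larger word around it.

### 6.1. Blocks

A *table* on a finite ordered set $I$ is an antisymmetric function $q:I\times I\to\mathbb Z$ that vanishes on consecutive elements and satisfies
$$|q(r,s)+q(s,t)+q(t,r)|\le1\qquad(r,s,t\in I).\tag{6.1}$$
A word of length $\ell$ has $\ell+1$ *sites*: its two ends and the gaps between its letters.

Consider the countably many triples $(U,U',q)$ in which $U,U'$ are words over $\mathbb N$ and $q$ is a table on $\{0,\dots,|U|+|U'|+1\}$. Fix an injection $(U,U',q)\mapsto\langle U,U',q\rangle\in\mathbb N$ whose value exceeds every letter of $U$ and $U'$.

We define *blocks*, each with a table on its sites, recursively. The empty word is a block, with the zero table. Suppose that $U,U'$ are blocks, and that a table $q$ restricts to their tables on the first $|U|+1$ and the last $|U'|+1$ sites. Then
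$$W=U\,\langle U,U',q\rangle\,U'$$
is a block with table $q_W=q$. Its *central letter* $\langle U,U',q\rangle$ is its unique largest letter, and it determines both $W$ and $q_W$.

Let $\mathcal L$ be the set of non-empty factors of blocks. If $u\in\mathcal L$ occurs in a block $W$ between sites $a<b$, then $q_W(a,b)$ depends only on $u$. To see this, descend through the construction of $W$ until the occurrence contains the central letter of the current sub-block. That letter is the unique largest letter of $u$. It determines the sub-block, its table, and the position of $u$ in it.

Denote this common value by $q(u)$. Also put $q(n)=0$ for every letter $n$, which is consistent with the definition of a table. By (6.1),
$$|q(uv)-q(u)-q(v)|\le1\qquad(u,v\text{ non-empty},\ uv\in\mathcal L).\tag{6.2}$$

**Lemma 6.1.** Let $W$ be a block and $z$ one of its sites. There is a block $W'=W\,n\,W\,n'$ with the following property. Write $s_1,s_2$ for the two copies of a site $s$ of $W$, and $*$ for the last site of $W'$. Then for all sites $a,b$ of $W$,
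$$q_{W'}(z_1,b_2)-q_{W'}(z_1,a_1)+q_{W'}(*,b_1)-q_{W'}(*,a_2)=2\big(q_W(z,b)-q_W(z,a)\big)-1.\tag{6.3}$$

*Proof.* Put $Q(s)=q_W(z,s)$. Let $q'$ be the antisymmetric function that equals $q_W$ on each copy and satisfies
$$q'(s_1,t_2)=Q(t)-Q(s),\qquad q'(*,t_1)=Q(t),\qquad q'(*,t_2)=Q(t)+1.$$
Then $q'$ satisfies the identity (6.3).

We check (6.1). It holds within each copy. If $s,t$ lie in one copy and $r$ lies outside it, the sum in (6.1) equals the corresponding sum for $q_W$ at $(z,s,t)$. For the triple $(*,s_1,t_2)$, the sum is $-1$.

Finally, add $\lambda(t)-\lambda(s)$ to $q'(s,t)$, where $\lambda$ is constant on each copy. Choose its three values so that the result vanishes on consecutive sites. This does not affect (6.1), (6.3) or the restrictions to the copies. We obtain a table. Two steps of the recursion, the second with the empty block on the right, produce $W'$. ∎

### 6.2. The function $\psi$

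For a word $u$ over $\mathbb N$, put
$$\bar q(u)=\min\Big\{\sum_{i=1}^k(q(u_i)+1):\ u=u_1\cdots u_k,\ u_i\in\mathcal L\cup\mathbb N\Big\},\qquad\bar q(\emptyset)=0.$$
By (6.2), $\bar q=q+1$ on $\mathcal L\cup\mathbb N$. Moreover,
$$\bar q(uv)\le\bar q(u)+\bar q(v)\le\bar q(uv)+2.\tag{6.4}$$
The first inequality follows by concatenating factorizations. For the second, cut at most one piece of an optimal factorization of $uv$, and use (6.2).

For a binary word $u$, let $\gamma(u)$ be the list of distances between its consecutive $1$s. Define
$$\psi(u)=\bar q(\gamma(u)).$$
If both $u$ and $v$ contain a $1$, then $\gamma(uv)=\gamma(u)\,n\,\gamma(v)$ for some letter $n$. In that case (6.4) gives $-3\le\psi(uv)-\psi(u)-\psi(v)\le1$. Otherwise this difference is $0$.

### 6.3. Proof of (a)

A function on the one-sided shift lifts to the two-sided shift, so we consider only the latter. Let $T$ be the shift map. Suppose that $f$ is Borel and that $\sup_{n,x}|f_n(x)-S_nf(x)|<\infty$.

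Let $Y\subseteq\mathbb N^{\mathbb Z}$ consist of the sequences all of whose non-empty finite factors lie in $\mathcal L$. It is closed, hence Polish, and it is shift invariant. A *block cylinder* is the set of $y\in Y$ in which a given block occurs at a given position.

Lemma 6.1 extends any block on both sides, by using its second copy. Iterating shows that every block cylinder is non-empty. Every non-empty open subset of $Y$ contains a block cylinder whose block covers any prescribed finite set of sites.

Let site $a$ lie between $y_a$ and $y_{a+1}$. Define integers $p_a$ by $p_0=0$ and $p_a-p_{a-1}=y_a$. Let $x(y)\in\{0,1\}^{\mathbb Z}$ be the indicator of $\{p_a:a\in\mathbb Z\}$. For $a<b$, put
$$q_y(a,b)=q(y_{a+1}\cdots y_b),\qquad H_y(a,b)=\sum_{p_a\le i<p_b}f(T^ix(y)),$$
and extend both functions antisymmetrically. Then $H_y(a,b)+H_y(b,c)=H_y(a,c)$ for all $a,b,c$.

The word of $x(y)$ on $[p_a,p_b)$ has gap list $y_{a+1}\cdots y_{b-1}$. By (6.4), its $\psi$-value differs from $q_y(a,b)$ by at most $2$. So $H_y-q_y$ is uniformly bounded. By (6.1), the function
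$$\Delta_y(z,a,b)=H_y(a,b)-q_y(z,b)+q_y(z,a)$$
is uniformly bounded as well. It is Borel in $y$ and equivariant under the shift.

Define the finite number
$$M=\sup\big\{m:\ \{y:\Delta_y(z,a,b)>m\}\text{ is non-meagre for some }z,a,b\big\}.$$
Choose $z,a,b$ such that $\{y:\Delta_y(z,a,b)>M-\frac14\}$ is non-meagre. Borel sets have the Baire property, so this set is comeagre in a cylinder of some block $W$ whose sites include $z,a,b$.

Apply Lemma 6.1 to $W$ and $z$, and take a cylinder of $W'$. By shift equivariance, on a comeagre subset of this cylinder,
$$\Delta_y(z_1,a_1,b_1)>M-\tfrac14\quad\text{and}\quad\Delta_y(z_2,a_2,b_2)>M-\tfrac14.$$
Additivity gives $H_y(a_1,b_2)+H_y(a_2,b_1)=H_y(a_1,b_1)+H_y(a_2,b_2)$. Together with (6.3), this shows that on the same subset
$$\Delta_y(z_1,a_1,b_2)+\Delta_y(*,a_2,b_1)=\Delta_y(z_1,a_1,b_1)+\Delta_y(z_2,a_2,b_2)+1>2M+\tfrac12.$$
So one of the two terms on the left exceeds $M+\frac14$ on a non-meagre set. This contradicts the definition of $M$. ∎

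### 6.4. Proofs of (b) and (c)

For (b), we use the periodic point argument of [HS]. Suppose that $f$ has the Bowen property and that $g_n=f_n-S_nf$ satisfies $\|g_n\|_\infty=o(n)$. If $T^nx=x$, then $|g_{mn}(x)-mg_n(x)|\le3m$. Dividing by $m$ and letting $m\to\infty$ gives $|g_n(x)|\le3$. Every point agrees with such a periodic point in coordinates $0,\dots,n-1$. The Bowen property therefore gives $\sup_n\|g_n\|_\infty<\infty$, contradicting (a).

For (c), we use the following theorem of Barreira [Ba] and Mummert [M]. For an almost additive sequence $(f_n)$ of continuous functions with bounded variation on a one-sided full shift, there are an invariant probability measure $\mu$ and a number $P$ such that
$$\mu[x_0\dots x_{n-1}]\asymp e^{f_n(x)-nP}$$
uniformly in $n$ and $x$.

Our sequence is almost additive with constant $3$. It has bounded variation because $f_n$ depends only on $x_0\dots x_{n-1}$. Thus $\mu[u]\asymp e^{\psi(u)-|u|P}$, so $\mu$ is quasi-Bernoulli and has full support. The same holds for its two-sided extension. If either measure were Gibbs for a Borel function $f$, then adding a suitable constant to $f$ would contradict (a). ∎
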